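\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{dfn}{Definition}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{theo}[dfn]{Theorem}
\newtheorem{ex}[dfn]{Example}
\newtheorem{lem}[dfn]{Lemma}

\newcommand{\Rem}{\noindent {\it Remark. }}
\newcommand{\com}{\circ}
\newcommand{\src}{\mathord{\mathrm{s}}}
\newcommand{\trg}{\mathord{\mathrm{t}}}
\newcommand{\id}{\mathord{\mathrm{id}}}
\newcommand{\K}{\mathord{\mathrm{K}}}
\newcommand{\Tan}{\mathord{\mathrm{T}}}
\newcommand{\Ad}{\mathord{\mathrm{Ad}}}
\newcommand{\GL}{\mathord{\mathrm{GL}}}
\newcommand{\Aut}{\mathord{\mathrm{Aut}}}
\newcommand{\Fr}{\mathord{\mathrm{Fr}}}
\newcommand{\W}{\mathord{\mathrm{W}}}
\newcommand{\U}{\mathord{\mathrm{U}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\BB}{\mathscr{B}}

\begin{document}

\title[Reduction to the normalizer]
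      {Reduction to the normalizer and the monodromy
       of presentable regular Lie groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the obstruction of Jelenc and Mr\v{c}un to
presentability of proper regular Lie groupoids. If such a groupoid is
presented by an action of a compact Lie group $G$, the tube theorem shows
that its bundle of ineffective isotropy groups is associated to a principal
bundle whose structure group is the normalizer of one fiber in $G$.
The monodromy is therefore given by conjugation in $G$.
\end{abstract}

\maketitle

A Lie groupoid is {\em presentable} if it is Morita equivalent to the
translation groupoid of a smooth action of a compact Lie group. Presentable
groupoids are proper, but the converse fails already for bundles of tori over
the circle \cite{LuckOliver,Trentinaglia}. Jelenc and Mr\v{c}un
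\cite{JelencMrcun} explained this by means of the {\em monodromy map}
$$ \partial:\pi_1(\GG,a)\to\pi_0(\Aut(\K_a(\GG))) $$
of a connected proper regular Lie groupoid $\GG$, where $\K_a(\GG)$ is the
group of ineffective arrows at an object $a$. They proved that if $\GG$ is
presented by a connected compact group, then $\K_a(\GG)$ embeds in a unitary
group in such a way that every class in the image of $\partial$ is realized
by conjugation with a unitary matrix \cite[Theorem 15]{JelencMrcun}.

Their proof uses the linearization theorem for proper groupoids
\cite{CrainicStruchiner,Weinstein}, the homotopy sequence of a Serre
fibration in the Morita category \cite{Jelenc} and, twice, the conjugacy of
nearby homomorphisms of compact Lie groups \cite[Lemma 38.1]{ConnerFloyd}.
Mr\v{c}un \cite{Mrcun} later extended the obstruction, in terms of
characters, to Lie groupoids which need not be regular. He recovers the
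regular case by comparing his monodromy group with the map $\partial$
constructed in \cite{JelencMrcun}. Both approaches control an arbitrary
continuous path of homomorphisms from a compact group to the groupoid, and
so both involve a rigidity property of such homomorphisms.

To compute $\partial$ on a loop, however, one well chosen path of
homomorphisms is enough. For a regular action of a compact group $G$, the
ineffective isotropy groups are constant along a slice, so they can be
transported by conjugation in $G$ (Lemma \ref{tube}). In this paper we show
that this single observation gives both the existence of $\partial$ for a
presentable groupoid and the restriction on its image
(see Proposition \ref{reduction} and Theorem \ref{obstruction}).
The theorems we use are the tube theorem for compact group actions and the
existence of a faithful unitary representation of a compact Lie group.
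Linearization of groupoids, exact sequences, rigidity of homomorphisms and
characters do not enter the proof, and $G$ need not be connected. The argument
does depend on regularity, so it does not give the extension in \cite{Mrcun}.

The reduction to the normalizer is modelled on the classical description of
actions with one orbit type \cite[Chapter II]{Bredon}. The bundle of frames
which we use to describe $\partial$ appears for orbifolds in
\cite{HenriquesMetzler}, and a version of it for regular groupoids
in \cite{Mrcun}. At the end of the paper we add a complement, not needed for
the theorem, which shows that $\partial$ can be constructed without
linearization for non-presentable groupoids too.

\section{Monodromy of principal bundles over a groupoid}

\subsection{Principal bundles}
We begin with the notation (see \cite{MoerdijkMrcun2003,MoerdijkMrcun2005}
for the general theory). A topological groupoid $\GG$ has objects $\GG_0$,
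arrows $\GG_1$, source and target maps $\src$ and $\trg$, and isotropy groups
$\GG_x$. We write $\Ad_g(k)=gkg^{-1}$, and we regard spaces and topological
groups as groupoids.

A {\em principal $\HH$-bundle over $\GG$} is a space $P$ with a left
$\GG$-action along an $\HH$-invariant map $\pi:P\to\GG_0$ and a commuting
right $\HH$-action along a $\GG$-invariant map $\epsilon:P\to\HH_0$. We
require that $\pi$ has a local section near every object and that
$(p,h)\mapsto(p,ph)$ is a homeomorphism
$P\times_{\HH_0}\HH_1\to P\times_{\GG_0}P$. If $\HH$ is a group, this is an
ordinary principal bundle over $\GG_0$ on which $\GG$ acts by bundle maps.
For $p\in P$, the equation $kp=pP_p(k)$ defines a homomorphism
$P_p:\GG_{\pi(p)}\to\HH_{\epsilon(p)}$, and it implies
\begin{equation}\label{conj}
P_{gph}(gkg^{-1})=h^{-1}P_p(k)h\;.
\end{equation}
The bundle is a {\em Morita equivalence} if $\epsilon$ is in the same way
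principal for the $\GG$-action. Each $P_p$ is then an isomorphism, and both
$(p,k)\mapsto P_p(k)$ and $(p,l)\mapsto P_p^{-1}(l)$ are continuous. Morita
equivalences of Lie groupoids are understood to be smooth, with $\pi$ and
$\epsilon$ surjective submersions.

\subsection{Monodromy}
Let $I=[0,1]$. A {\em loop} in $\GG$ at $a\in\GG_0$ is a principal
$\GG$-bundle $Q$ over $I$ with points $q_0,q_1$ over $0,1$ such that
$\epsilon(q_0)=\epsilon(q_1)=a$. The homotopy classes of loops form the group
$\pi_1(\GG,a)$.

Let $A$ be a topological group, $E$ a principal $A$-bundle over $\GG$ and
$e\in E$ a point over $a$. The quotient $Q\otimes E$ of $Q\times_{\GG_0}E$ by
the relation $qg\otimes z=q\otimes gz$ is an ordinary principal $A$-bundle
over $I$. It therefore has a section $\gamma$ with
\begin{equation}\label{section}
\gamma(0)=q_0\otimes e\;,\qquad \gamma(1)=q_1\otimes e\alpha
\end{equation}
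for some $\alpha\in A$. Two such sections differ by a path in $A$ starting at
$1$. A homotopy of loops gives a principal $A$-bundle over $I^2$, which is
trivial, so that $\gamma$ and $\alpha$ can be chosen to vary continuously
with the loop. Thus $[Q]\mapsto[\alpha]$ is a well-defined map
$$ \mu_E:\pi_1(\GG,a)\to\pi_0(A)\;. $$
It is a homomorphism if loops are composed from right to left, since over a
concatenation we may follow $\gamma$ by $\gamma'\alpha$.

Let $\lambda:A\to A'$ be a continuous homomorphism and $E'$ a principal
$A'$-bundle over $\GG$. Suppose that $\theta:E\to E'$ is a continuous
basepoint preserving map over $\GG_0$ with
$\theta(gz\alpha)=g\theta(z)\lambda(\alpha)$. Applying $\theta$ to
(\ref{section}) gives
\begin{equation}\label{natural}
\mu_{E'}=\pi_0(\lambda)\com\mu_E\;.
\end{equation}

\section{Ineffective isotropy of a proper regular Lie groupoid}

\subsection{Ineffective arrows}
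A Lie groupoid $\GG$ is {\em proper} if $\GG_1$ is Hausdorff and
$(\src,\trg)$ is a proper map, and {\em regular} if $\dim\GG_x$ is
independent of $x$. We call it {\em connected} if its space of orbits is
connected, which holds in particular if $\GG_0$ is connected.

Let $V_x$ be the quotient of $\Tan_x\GG_0$ by the tangent space of the orbit.
An arrow $g$ from $x$ to $y$ acts by the isomorphism
$$ \nu(g):V_x\to V_y\;,\qquad [d\src(\xi)]\mapsto[d\trg(\xi)]
   \qquad(\xi\in\Tan_g\GG_1)\;. $$
The group $\K_x(\GG)$ of {\em ineffective} arrows is the kernel of the action
of $\GG_x$ on $V_x$. These groups form a bundle $\K(\GG)\subset\GG_1$ over
$\GG_0$, and $\Ad_g(\K_x(\GG))=\K_y(\GG)$.

A Morita equivalence $P$ from $\GG$ to $\HH$ preserves ineffective arrows:
\begin{equation}\label{ineffective}
P_p(\K_{\pi(p)}(\GG))=\K_{\epsilon(p)}(\HH)\;.
\end{equation}
Indeed, $d\pi$ and $d\epsilon$ identify
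$\Tan_pP/(\ker d\pi+\ker d\epsilon)$ with $V_{\pi(p)}$ and with
$V_{\epsilon(p)}$. Let $l=P_p(k)$ and $v\in\Tan_pP$. Multiplying $v$ on the
left by a tangent vector at $k$ and on the right by a tangent vector at
$l^{-1}$, we obtain $v'\in\Tan_pP$ with $[d\pi(v')]=\nu(k)[d\pi(v)]$ and
$[d\epsilon(v')]=\nu(l)[d\epsilon(v)]$. Hence $\nu(k)$ corresponds
to $\nu(l)$.

\subsection{The monodromy map}\label{monodromy}
Let $\GG$ be connected, proper and regular, and let $K$ be the compact Lie
group $\K_a(\GG)$. Suppose that the bundle of groups $\K(\GG)$ is locally
trivial; for presentable $\GG$ we shall prove this in
Proposition \ref{reduction}. By connectedness, all its fibers are isomorphic
to $K$. Let $\Fr$ be the space of all isomorphisms $\varphi:K\to\K_x(\GG)$,
$x\in\GG_0$, with the compact-open topology. It is a principal
$\Aut(K)$-bundle over $\GG$, with the actions
$g\varphi\alpha=\Ad_g\com\varphi\com\alpha$ and the basepoint $\id_K$.
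The {\em monodromy map} of $\GG$ is
$$ \partial=\mu_{\Fr}:\pi_1(\GG,a)\to\pi_0(\Aut(K))\;. $$

\Rem
This is the same map as in \cite{JelencMrcun}, where it is introduced as the
connecting map for the projection
$\GG^K=\hom(K,\GG)\rtimes\GG\to\GG$. A connecting map is computed by lifting
a loop, in any way, to a path which starts at the basepoint, and taking the
component of its endpoint in the fiber. A section $\gamma$ of $Q\otimes\Fr$
as in (\ref{section}) provides such a lift: the formula
$\gamma(\pi(q))=q\otimes\varphi(q)$ defines an equivariant map
$\varphi:Q\to\hom(K,\GG)$, which makes $Q$ a principal $\GG^K$-bundle over
$I$ with $\varphi(q_0)=\id_K$ and $\varphi(q_1)=\alpha$.

\subsection{Regular actions of compact groups}
Let a compact Lie group $G$ act smoothly on a manifold $M$. We write the
action on the right, denote the translation groupoid by $M\rtimes G$, and
regard $\K_x=\K_x(M\rtimes G)$ as a subgroup of $G$. It is the kernel of the
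linear action of the stabilizer $G_x$ on $V_x$, and
$\K_{xg}=g^{-1}\K_xg$. The {\em tube theorem}
\cite[Theorem 2.4.1]{DuistermaatKolk} states that there is an equivariant
diffeomorphism from $V_x\times_{G_x}G$ onto an invariant open neighbourhood
of $x$ which maps $[0,1]$ to $x$.

\begin{lem}\label{tube}
If $M\rtimes G$ is regular, then every $x\in M$ has an open neighbourhood $U$
with a continuous map $c:U\to G$ such that $\K_y=c(y)^{-1}\K_x\,c(y)$ for all
$y\in U$.
\end{lem}

\begin{proof}
Put $H=G_x$ and $V=V_x$. We may assume that $M=V\times_HG$, a vector bundle
over $H\backslash G$. Every orbit projects submersively onto $H\backslash G$,
and by regularity it has the same dimension as $H\backslash G$. The fiber $V$
is therefore complementary to the orbit at each point $[v,1]$. So the normal
space at $[v,1]$ is $V$, and the stabilizer $H_v$ of this point acts on it by
the restriction of the linear action of $H$. As $\K_x$ fixes $v$, we get
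$$ \K_{[v,1]}=H_v\cap\K_x=\K_x\;,\qquad\mbox{and hence}\qquad
   \K_{[v,g]}=g^{-1}\K_xg\;. $$
Now take for $c$ the projection $M\to H\backslash G$ followed by a local
section of $G\to H\backslash G$.
\end{proof}

\section{Monodromy of presentable regular Lie groupoids}

\subsection{Reduction to the normalizer}
Let $\GG$ be a connected proper regular Lie groupoid and $P$ a Morita
equivalence from $\GG$ to $M\rtimes G$, with $G$ compact. In particular, $P$
is a principal $G$-bundle over $\GG$, and $\epsilon:P\to M$ is
$G$-equivariant and $\GG$-invariant. The groupoid $M\rtimes G$ is regular,
since its isotropy groups are isomorphic to those of $\GG$. Choose $p_0\in P$
over $a\in\GG_0$. By (\ref{ineffective}) we may use $P_{p_0}$ to identify
$K=\K_a(\GG)$ with the subgroup $\K_{\epsilon(p_0)}$ of $G$. Let $N$ be the
normalizer of $K$ in $G$, with its homomorphism $\Ad:N\to\Aut(K)$.

\begin{prop}\label{reduction}
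(i) The space $R=\{p\in P\,|\,\K_{\epsilon(p)}=K\}$ is a principal $N$-bundle
over $\GG$, with basepoint $p_0$.

(ii) The bundle $\K(\GG)$ is locally trivial, and $\partial$ is the
composition
$$ \pi_1(\GG,a)\xrightarrow{\;\mu_R\;}\pi_0(N)
   \xrightarrow{\;\pi_0(\Ad)\;}\pi_0(\Aut(K))\;. $$
\end{prop}

\begin{proof}
(i) The set $R$ is $\GG$-invariant because $\epsilon$ is. Since
$\K_{\epsilon(pg)}=g^{-1}\K_{\epsilon(p)}g$ for $g\in G$, a fiber of $\pi$
which meets $R$ does so in exactly one $N$-orbit. It remains to find a local
section of $R$ near every object.

Take a local section $\sigma$ of $P$ near an object $z$, and let $c$ be given
by Lemma \ref{tube} at $x=\epsilon(\sigma(z))$. Along the corrected section
$$ \sigma'(w)=\sigma(w)\,c(\epsilon(\sigma(w)))^{-1}\;, $$
defined for $w$ near $z$, the subgroup $\K_{\epsilon(\sigma'(w))}$ is
constantly equal to $\K_x$. Thus the conjugacy class of $\K_{\epsilon(p)}$ in
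$G$ is a locally constant function of $\pi(p)$. It is also constant on the
orbits of $\GG$, so by connectedness it is everywhere the class of $K$.
Multiplying $\sigma'$ by a suitable fixed element of $G$, we obtain a section
of $R$.

(ii) By (\ref{ineffective}), the formula $\theta(p)=P_p^{-1}|_K$ defines a
continuous map $\theta:R\to\Fr$, and $\theta(p_0)=\id_K$. A local section
$\sigma$ of $R$ gives the local trivialization
$(w,k)\mapsto\theta(\sigma(w))(k)$ of $\K(\GG)$. Equation (\ref{conj}) reads
$$ \theta(gpn)=\Ad_g\com\theta(p)\com\Ad_n $$
for an arrow $g$ of $\GG$ and $n\in N$, so
$\partial=\pi_0(\Ad)\com\mu_R$ by (\ref{natural}).
\end{proof}

\subsection{The obstruction}
For a faithful unitary representation $r:K\to\U(m)$, let $\W_r(K)$ be the
group of those $\alpha\in\Aut(K)$ for which $r\com\alpha=\Ad_u\com r$ with
some $u\in\U(m)$. As in \cite{JelencMrcun}, we view $\pi_0(\W_r(K))$ inside
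$\pi_0(\Aut(K))$.

\begin{theo}[Jelenc and Mr\v{c}un]\label{obstruction}
Suppose that a connected proper regular Lie groupoid $\GG$ is presented by a
smooth action of a compact Lie group $G$, and let $a\in\GG_0$. Then
$$ \partial(\pi_1(\GG,a))\subset\pi_0(\W_r(\K_a(\GG))) $$
for some faithful unitary representation $r:\K_a(\GG)\to\U(m)$.
\end{theo}

\begin{proof}
Embed $G$ in some $\U(m)$ by the Peter--Weyl theorem, and let $r$ be the
inclusion $K\subset G\subset\U(m)$. By Proposition \ref{reduction}, every
class in the image of $\partial$ is represented by $\Ad_n$ for some
$n\in N\subset\U(m)$, and $\Ad_n\in\W_r(K)$.
\end{proof}

\Rem
The identity component of $\Aut(K)$ consists of inner automorphisms
\cite{Iwasawa}, so $\W_r(K)$ is a union of components of $\Aut(K)$. Thus every
representative of a class in the image of $\partial$ lies in $\W_r(K)$ and
fixes the character of $r$, which is the other form of the theorem given in
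\cite{JelencMrcun}. Since $N$ is a compact Lie group,
Proposition \ref{reduction} also shows that the image of $\partial$ is finite.

\begin{ex}\rm
Let $\BB$ be the bundle of tori over the circle obtained as the mapping torus
of a matrix $B\in\GL(n,\mathbb{Z})=\Aut(T^n)$. All its arrows are
ineffective, and the monodromy once around the circle is $B^{\pm1}$. If $B$
has infinite order, then $\BB$ is not presentable. We recover in this way the
torus examples of \cite{JelencMrcun,LuckOliver,Trentinaglia}.
\end{ex}

\subsection{A complement on non-presentable groupoids}
The proof of the theorem is complete. We close by checking that the definition
of $\partial$ in Subsection \ref{monodromy} applies to every connected proper
regular Lie groupoid. In \cite[Proposition 10]{JelencMrcun} this is deduced
from the linearization theorem. The direct argument below combines two known
devices: Bochner's averaging of a finite group of germs (compare
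\cite{Weinstein}), and the averaging of a vector field to a multiplicative one
\cite{CrainicStruchiner,Trentinaglia2014}.

\begin{prop}
For any proper regular Lie groupoid $\GG$, the bundle of groups $\K(\GG)$ is
locally trivial.
\end{prop}

\begin{proof}
We first show that $\K(\GG)$ is a submanifold of $\GG_1$ and that
$\K(\GG)\to\GG_0$ is a proper submersion. The components of the orbits form a
foliation of $\GG_0$. Let $u:U\to\RR^q$ be a submersion which defines it near
an object $x$, with $u(x)=0$. On $\GG|_U$, the derivatives of the submersions
$u\com\src$ and $u\com\trg$ have the same kernel $\ker d\src+\ker d\trg$.
Near $g\in\GG_x$ we therefore have $u\com\trg=f_g\com u\com\src$ for a unique
germ $f_g$ of a diffeomorphism of $(\RR^q,0)$, whose derivative is $\nu(g)$.
The map $g\mapsto f_g$ is locally constant, and multiplying local sections of
$\src$ shows that it is a homomorphism. Since $\GG_x$ is compact, its image is
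finite.

Let $k\in\K_x(\GG)$ and let $j$ be the order of $f=f_k$. The germ
$F=\id+f+\dots+f^{j-1}$ has derivative $j\cdot\id$, so it is invertible, and
$F\com f=F$ gives $f=\id$. Hence $u\com\trg=u\com\src$ on an open
neighbourhood $O$ of $k$, and all isotropy arrows in $O$ are ineffective. The
map $(\src,\trg):O\to U\times_{\RR^q}U$ is a submersion, because its rank is
$2\dim\GG_0-q$, and $\K(\GG)\cap O$ is the preimage of the diagonal. Thus
$\K(\GG)$ is a submanifold which projects submersively to $\GG_0$. The
projection is proper since $\GG$ is proper and $\K(\GG)$ is closed, by
continuity of $\nu$.

Now restrict $\K(\GG)$ to a coordinate neighbourhood $\RR^d\subset\GG_0$. Lift
a coordinate vector field $X$ to a vector field $Y$ on $\K(\GG)|_{\RR^d}$,
and put
$$ Z(k)=\int_{\K_y(\GG)}Y(kh)\cdot Y(h)^{-1}\,dh\;,\qquad k\in\K_y(\GG)\;. $$
Here tangent vectors are multiplied and inverted by the derivatives of the
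group operations, so that the integrand lies in $\Tan_k\K(\GG)$ and projects
to $X(y)$. The normalized Haar measure $dh$ is smooth in $y$, as it is
obtained by translating and normalizing a smooth density on the bundle of Lie
algebras. Hence $Z$ is a smooth lift of $X$, and it is complete by properness.
Integrate the identity
$$ Y(klh)\cdot Y(h)^{-1}=
   \bigl(Y(klh)\cdot Y(lh)^{-1}\bigr)\cdot\bigl(Y(lh)\cdot Y(h)^{-1}\bigr) $$
over $h$. As the derivative of the multiplication at $(k,l)$ is linear and
$dh$ is invariant, we get $Z(kl)=Z(k)\cdot Z(l)$. The flow of $Z$ therefore
maps fibers to fibers by group isomorphisms. If $\Phi_1,\dots,\Phi_d$ are the
flows obtained from the $d$ coordinate fields, then
$(t,k)\mapsto\Phi_1^{t_1}\cdots\Phi_d^{t_d}(k)$ is a trivialization
$\RR^d\times\K_0(\GG)\to\K(\GG)|_{\RR^d}$.
\end{proof}

\end{document}
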